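\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Abar}{\overline{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Split CM Jacobians of small discriminant]{The smallest discriminant of a split CM Jacobian of genus at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

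\begin{document}

\begin{abstract}
Suppose that the Jacobian of a complex curve of genus $g\geq 4$ is isomorphic to a product of elliptic curves with complex multiplication by the quadratic order of discriminant $D$. We prove that $|D|\geq 27$. The bound is attained in genus $4$ and in no higher genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This article determines the smallest discriminant for which a product of four or more CM elliptic curves is a Jacobian.

Let $\calO_D\subset\C$ be the imaginary quadratic order of discriminant $D$. We say that a complex abelian variety is \emph{of type $D$} if it is isomorphic, ignoring polarizations, to a product $E_1\times\dots\times E_g$ with $\calO_D\subseteq\End(E_i)$ for all $i$. Every abelian variety isogenous to a power of a CM elliptic curve is of type $D$ for some $D$. The curves $C$ with such a Jacobian are of interest because $C\times C$ has maximal Picard number \cite{Beauville}.

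The problem of deciding which of these products are Jacobians goes back to Hayashida and Nishi \cite{HN}, who studied genus $2$; see also Kani \cite{Kani}. For $g\leq 3$ every indecomposable principally polarized abelian variety is a Jacobian, so the problem is one about Hermitian lattices, and examples appear early. The curve $y^2=x^5-x$ has a Jacobian of type $-8$, and the Klein quartic has one of type $-7$. For $g\geq 4$ the Schottky problem intervenes. Ekedahl and Serre \cite{ES} asked whether the genus of a curve with completely decomposable Jacobian is bounded.

Small discriminants have mostly been studied over finite fields, where they govern the curves attaining the Weil--Serre bound. For $D=-3,-4$ the units of $\calO_D$ give an obstruction \cite{Lauter}. Zaytsev \cite{Zaytsev} treated curves of low genus for $D\in\{-3,-4,-7,-8,-11,-19\}$, Howe \cite{Howe} treated some non-maximal orders in genus $4$, and Kirschmer, Narbonne, Ritzenthaler and Robert \cite{KNRR} test individual fourfolds by computing theta constants. These three works go through lists of Hermitian lattices of a given rank. Our theorem covers all genera at once, and its range of discriminants cannot be enlarged.

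\begin{thm}\label{thm:main}
${}$
\begin{enumerate}
\item[i)] Let $C$ be a smooth projective complex curve of genus $g\geq 4$ whose Jacobian is of type $D$. Then $|D|\geq 27$, and if $D=-27$ then $g=4$.
\item[ii)] There is a smooth curve of genus $4$ whose Jacobian is of type $-27$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:finite}
For each $g\geq 4$ there is a finite set $S_g$ of primes with the following property. If $q$ is a power of a prime outside $S_g$ and $t$ is an integer with $0<4q-t^2<27$, then no curve of genus $g$ over $\F_q$ has Weil polynomial $(x^2-tx+q)^g$. In particular, if such a $q$ satisfies $0<4q-\lfloor 2\sqrt q\rfloor^2<27$, then no curve of genus $g$ over $\F_q$ has $q+1+g\lfloor 2\sqrt q\rfloor$ points.
\end{cor}

For part i) we study the stable reduction of $C$ at the primes $p\leq 7$ that do not split in $\Q(\sqrt D)$. Its components are superspecial, and superspecial curves are scarce in these characteristics, so the reduction tends to be reducible. A reducible fibre produces an endomorphism of $\Jac(C)$ with eigenvalues between $0$ and $|D|/4p$ (Lemma~\ref{lem:s}). If the fibre has an elliptic component, the image of this endomorphism is an abelian surface of small degree, and adjunction on the dual surface bounds the genus (Proposition~\ref{prop:elliptic}).

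The principle that bad reduction of a CM object forces small noncommuting endomorphisms is due to Gross--Zagier \cite{GZ} and Goren--Lauter \cite{GL}. Howe and Lauter \cite{HL} use short vectors in Hermitian lattices to produce maps of low degree in a similar spirit.

For part ii) we glue four elliptic curves along their $3$-torsion, in such a way that an automorphism forces the Schottky form to vanish.

\subsection{Organization of the article}

Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:example} constructs the curve of type $-27$. Section~\ref{sec:proofs} proves the lower bound and the corollary. Section~\ref{sec:questions} records what remains open.

\section{Background}\label{sec:background}

\subsection{Abelian varieties of type $D$}\label{subsec:type}

Every finitely generated torsion-free module over a quadratic order is a direct sum of modules of rank one \cite{BF}. Hence $A=\C^g/\Lambda$ is of type $D$ if and only if $\Lambda$ is stable under multiplication by the scalars $\calO_D\subset\C$. Every $\calO_D$-linear map between two such lattices is $\C$-linear, and so defines a homomorphism of abelian varieties.

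We write $\dagger$ for the Rosati involution of a principal polarization $\lambda$. It restricts to complex conjugation on $\calO_D$. In any characteristic, a symmetric endomorphism is semisimple with real eigenvalues, and the eigenvalues of $x^\dagger x$ are nonnegative. Symmetric idempotents of $\End(A)$ correspond to decompositions of $(A,\lambda)$ as a polarized product. The Jacobian of a smooth curve has none except $0$ and $1$.

For an abelian subvariety $M$, we write $\chi(M)$ for the Euler characteristic of the restriction to $M$ of a line bundle defining $\lambda$. For an elliptic curve this is the degree. For a surface with induced polarization of type $(d_1,d_2)$ it is $d_1d_2$.

\subsection{Superspecial curves}

A smooth curve over $\overline{\F}_p$ is \emph{superspecial} if Frobenius acts as zero on $H^1(C,\calO_C)$. We use three results.

\begin{thm}\label{thm:quoted}
${}$
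\begin{enumerate}
\item[i)] \textup{(Ekedahl \cite[Theorem 1.1 and its proof]{Ekedahl})} A superspecial curve has genus at most $p(p-1)/2$. If it is hyperelliptic of genus at least $2$, its genus is at most $(p-1)/2$. It has a model over $\F_{p^2}$ that is maximal or minimal.
\item[ii)] \textup{(Fuhrmann--Torres \cite{FT})} A maximal curve over $\F_{p^2}$ has genus $p(p-1)/2$ or genus at most $(p-1)^2/4$.
\item[iii)] \textup{(Kudo--Harashita \cite[Theorem B]{KH})} There is no superspecial curve of genus $4$ in characteristic $7$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:genera}
Let $h\geq 1$ be the genus of a superspecial curve in characteristic $p$.
\begin{enumerate}
\item[i)] If $p=2$ then $h=1$. If $p=3$ then $h\in\{1,3\}$.
\item[ii)] If $p=5$ and $h\geq 4$, then $h\in\{4,10\}$.
\item[iii)] If $p=7$ then $h\notin\{4,10\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part i) follows from Ekedahl's two bounds. A minimal curve over $\F_{p^2}$ has $p^2+1-2hp$ points, and this number is negative for $p\in\{5,7\}$ and $h\geq 4$. So in these cases the curve has a maximal model. Then $h\in\{4,10\}$ if $p=5$, while $h\leq 9$ or $h=21$ if $p=7$. Theorem~\ref{thm:quoted} iii) excludes $h=4$ for $p=7$.
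\end{proof}

The theorem of Kudo and Harashita is proved by computer. We need it only for $D=-23$.

\subsection{The Schottky form}

The closure of the Jacobian locus in $\mathcal{A}_g(\C)$ consists of the polarized products of Jacobians \cite{Hoyt}. In particular, its indecomposable points are Jacobians of smooth curves.

\begin{thm}[Igusa \cite{Igusa}]\label{thm:igusa}
The closure of the Jacobian locus in $\mathcal{A}_4(\C)$ is the zero set of a Siegel modular form $J$ of weight $8$ for $\mathrm{Sp}_8(\Z)$.
\end{thm}

We will also use the following consequence of Torelli's theorem.

\begin{lem}\label{lem:scalar}
Let $C$ be a smooth curve of genus at least $2$ over an algebraically closed field. If an automorphism $\alpha$ of the polarized Jacobian acts on $\Lie\Jac(C)$ by a scalar $\zeta$, then $\zeta=\pm1$.
\end{lem}

\begin{proof}
One of $\pm\alpha$ is induced by an automorphism of $C$. That automorphism acts trivially on the canonical image of $C$, so it is the identity or a hyperelliptic involution. Hence $\zeta^2=1$.
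\end{proof}

\section{Construction of a Jacobian of type $-27$}\label{sec:example}

Let $\omega=e^{2\pi i/3}$, $E=\C/\Z[\omega]$ and $V=E[3]$. Multiplication by $\omega$ induces a nontrivial unipotent element $u\in\SL(V)$. The image of $\Aut(E)$ in $\SL(V)$ is the group $B=\pm\langle u\rangle$, which is the stabilizer of the line fixed by $u$. Choose $h\in\SL(V)\setminus B$ and put
\[
(g_1,g_2,g_3,g_4)=(1,\;h,\;hu,\;hu^2).
\]
None of the elements $hu^k$ lies in $B$. For $k=1,2$ the element $hu^kh^{-1}$ preserves only one line, which is not the line fixed by $u$. Therefore
\begin{equation}\label{eq:cosets}
g_ig_j^{-1}\notin B\qquad\text{for } i\neq j.
\end{equation}

We twist the tetracode by the $g_i$, setting
\[
G=\bigl\{\bigl(g_1b,\;g_2a,\;g_3(a+b),\;g_4(a+2b)\bigr) : a,b\in V\bigr\}\subset E^4[3].
\]
This group has order $3^4$, and two properties are immediate from the formula.
\begin{enumerate}
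\item[(a)] A nonzero element of $G$ has at least three nonzero coordinates.
\item[(b)] For each $l$, the elements of $G$ with vanishing $l$-th coordinate have remaining coordinates $(\epsilon_ig_iv)_{i\neq l}$, where $v$ runs over $V$ and the signs $\epsilon_i$ do not depend on $v$.
\end{enumerate}

Write the Weil pairing on $V$ additively. The $g_i$ preserve it, and
\[
\langle b,b'\rangle+\sum_{k=0}^2\langle a+kb,\,a'+kb'\rangle
=3\langle a,a'\rangle+3\langle a,b'\rangle+3\langle b,a'\rangle+6\langle b,b'\rangle=0 .
\]
So $G$ is maximal isotropic. Let $\lambda_0$ be the product polarization on $E^4$ and let $\pi\colon E^4\to A=E^4/G$ be the quotient map. Then $A$ carries a principal polarization $\lambda$ with $\pi^*\lambda=3\lambda_0$.

\begin{lem}\label{lem:sigma}
The variety $A$ is of type $-27$. The pair $(A,\lambda)$ has an automorphism $\sigma$ of order $3$ whose determinant on $\Lie A$ is $\omega$.
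\end{lem}

\begin{proof}
The lattice $\Lambda$ of $A$ satisfies $\Z[\omega]^4\subset\Lambda\subset\frac13\Z[\omega]^4$. Hence $3\omega\Lambda\subset\Lambda$, and $\Z[3\omega]$ has discriminant $-27$.

Define $\sigma(x_1,x_2,x_3,x_4)=(\omega x_1,x_3,x_4,x_2)$ on $E^4$. It has order $3$ and determinant $\omega$, and it preserves $\lambda_0$. It sends the element of $G$ with parameters $(a,b)$ to the element with parameters $(u(a+b),ub)$. So it descends to $(A,\lambda)$.
\end{proof}

\begin{lem}\label{lem:indec}
The pair $(A,\lambda)$ is indecomposable.
\end{lem}

\begin{proof}
Let $\pi'\colon A\to E^4$ be the isogeny with $\pi'\pi=3$. Then $\pi'^*\lambda_0=3\lambda$ and $\pi'(A[3])=G$.

Suppose first that $A$ has an elliptic factor $F$, so that $\chi(F)=1$. Write $\pi'|_F=(\beta_1,\dots,\beta_4)$. Then $\sum\deg\beta_i=3$. A nonzero $\beta_i$ has degree less than $9$, so $\pi'(F[3])$ is a nonzero subgroup of $G$. By (a), at least three of the $\beta_i$ are nonzero. Hence three of them are isomorphisms and the fourth is zero. If $\beta_i$ and $\beta_j$ are two of the isomorphisms, then by (b) the automorphism $\beta_i\beta_j^{-1}$ of $E$ acts on $V$ as $\pm g_ig_j^{-1}$. This contradicts \eqref{eq:cosets}.

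The remaining possibility is a product of two Jacobians of curves of genus $2$. The decomposition into indecomposable factors is unique and $\sigma$ has odd order, so $\sigma$ preserves both factors. On each factor it is induced by an automorphism of the curve of order $1$ or $3$.

An automorphism of order $3$ of a curve of genus $2$ does not act on differentials by a scalar, by Lemma~\ref{lem:scalar}. Nor does it have the eigenvalue $1$, since the curve would then be a cyclic cover of an elliptic curve with exactly one branch point. Its eigenvalues are therefore $\omega$ and $\omega^2$. It follows that $\det\sigma=1$, contrary to Lemma~\ref{lem:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
The value of $J$ at $(A,\lambda)$ is an element of $(\det H^0(A,\Omega^1))^{\otimes 8}$ fixed by $\Aut(A,\lambda)$. The automorphism $\sigma$ acts on this line by $\omega^8\neq1$, so the value is zero. By Theorem~\ref{thm:igusa} and Lemma~\ref{lem:indec}, $(A,\lambda)$ is the Jacobian of a smooth curve.
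\end{proof}

\begin{rem}
The eigenvalues of $\sigma$ are $1,\omega,\omega,\omega^2$. So the curve is a cyclic triple cover of an elliptic curve, and belongs to the family studied by Pirola \cite{Pirola}.
\end{rem}

\section{Proof of the lower bound}\label{sec:proofs}

Let $C$ be a smooth complex curve of genus $g\geq 4$ with $A=\Jac(C)\cong E_1\times\dots\times E_g$ of type $D$. Put $\calO=\calO_D$ and $K=\Q(\sqrt D)$. Write
\[
\calO=\Z[\theta],\qquad \theta^2-T\theta+N=0,\qquad T\in\{0,1\},\qquad D=T^2-4N.
\]

\subsection{Reduction at a nonsplit prime}

\begin{definition}
A prime $p$ is \emph{admissible} if it does not split in $K$ and does not divide the conductor of $\calO$. Equivalently, $\calO\otimes\Z_{(p)}$ is a discrete valuation ring.
\end{definition}

The variety $A$, its endomorphisms and its polarization are defined over $\overline{\Q}$, and so is $C$ by Torelli's theorem. Fix an admissible prime $p$ and a place of $\overline{\Q}$ above it. By Deuring's theorem each $E_i$ has supersingular reduction $\overline{E}_i$. The order $\calO$ acts on $\Abar=\prod\overline{E}_i$, and it acts on $\Lie\Abar$ by scalars.

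Since $A$ has good reduction, the stable reduction $\overline{C}$ is of compact type, and $\Abar$ is the polarized product of the Jacobians of its components. Frobenius vanishes on $H^1(\Abar,\calO_{\Abar})$, so all these components are superspecial. If $\overline{C}$ is singular, it has at least two components of positive genus.

\begin{lem}\label{lem:lift}
${}$
\begin{enumerate}
\item[i)] Reduction identifies $\End(A)$ with the centralizer of $\calO$ in $\End(\Abar)$.
\item[ii)] For every abelian subvariety $M\subset A$, the reduced map $\overline{M}\to\Abar$ is a closed immersion.
\end{enumerate}
\end{lem}

\begin{proof}
i) The group $\Hom(E_i,E_j)$ injects into $\Hom_{\calO}(\overline{E}_i,\overline{E}_j)$. Both have rank $2$, because $K$ is its own centralizer in the quaternion algebra $\End(\overline{E}_i)\otimes\Q$. For $\ell\neq p$ reduction is bijective on $\ell$-torsion points, so the index is prime to $\ell$.

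Since $\calO\otimes\Z_{(p)}$ is a discrete valuation ring, there is an isogeny $E_i\to E_j$ of degree prime to $p$. To compute the index at $p$ we may therefore take $i=j$. Then $\End(E_i)\otimes\Z_{(p)}$ is already the maximal $\Z_{(p)}$-order of $K$, so the index is also prime to $p$.

ii) The lattice of $M$ is a saturated $\calO$-submodule of the lattice of $A$. It becomes a direct summand over $\calO\otimes\Z_{(p)}$. Hence there is a homomorphism $A\to M$ whose restriction to $M$ is multiplication by an integer $n$ prime to $p$. The kernel of $\overline{M}\to\Abar$ is thus contained in the \'etale group $\overline{M}[n]$, on which the map is injective.
\end{proof}

\subsection{The endomorphism attached to a reducible fibre}

Suppose that $\overline{C}$ is singular. Let $C_1$ be a component of positive genus, and let $e\in\End(\Abar)$ be the symmetric idempotent with image $A_1=\Jac(C_1)$. Put
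\[
y=\theta e-e\theta,\qquad \alpha=e\theta e\in\End(A_1).
\]
Using $\theta^\dagger=\bar\theta=T-\theta$ and $\theta\bar\theta=N$, one checks that
\begin{equation}\label{eq:y}
y^\dagger=y,\qquad y\theta=\bar\theta y,\qquad ye=(1-e)\theta e=(1-e)y,\qquad y=ye+ey .
\end{equation}

\begin{lem}\label{lem:s}
We have $y^2=ps$ for a nonzero symmetric element $s\in\End(A)$ whose reduction commutes with $e$. On $A_1$,
\begin{equation}\label{eq:alpha}
\alpha+\alpha^\dagger=T,\qquad \alpha^\dagger\alpha=N-ps .
\end{equation}
All eigenvalues of $s$ lie in the interval $[0,|D|/4p]$.
\end{lem}

\begin{proof}
Since $\theta$ is scalar on $\Lie\Abar$, the commutator $y$ acts on $\Lie\Abar$ as zero. So each matrix entry of $y$ in $\Hom(\overline{E}_i,\overline{E}_j)$ is zero or inseparable. A composite of two inseparable isogenies of supersingular elliptic curves factors through the square of Frobenius, and is therefore divisible by $p$. Thus $y^2=ps$ with $s\in\End(\Abar)$.

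By \eqref{eq:y}, $s$ is symmetric, has nonnegative eigenvalues, and commutes with $\theta$ and $e$. By Lemma~\ref{lem:lift} it lies in $\End(A)$. If $s=0$, then $y^\dagger y=0$ and so $y=0$. In that case $e$ commutes with $\calO$ and lifts to $A$, which is impossible because $A$ is indecomposable.

The first identity in \eqref{eq:alpha} is clear. The second follows from
\[
pse=(ye)^\dagger(ye)=e\bar\theta(1-e)\theta e=Ne-\alpha^\dagger\alpha .
\]
Together they give $(\alpha-\alpha^\dagger)^\dagger(\alpha-\alpha^\dagger)=|D|-4ps$ on $A_1$. Hence the eigenvalues of $s$ on $A_1$ are at most $|D|/4p$. Replacing $e$ by $1-e$ changes $y$ to $-y$ and leaves $s$ unchanged, so the same computation gives the bound on the complementary factor.
\end{proof}

\begin{prop}\label{prop:smooth}
The curve $\overline{C}$ is smooth if $|D|<4p$, and also if $(D,p)=(-16,3)$ or $(-23,5)$.
\end{prop}

\begin{proof}
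In all these cases $|D|<8p$. Suppose that $\overline{C}$ is singular, and let $\nu$ be a nonzero eigenvalue of $s$. It is an algebraic integer, and all its conjugates are nonzero eigenvalues of $s$, so they lie in $(0,2)$. The norm of $\nu-1$ then has absolute value less than $1$, and hence $\nu=1$. If $|D|<4p$, this already contradicts Lemma~\ref{lem:s}.

In the other two cases, $s$ is a nonzero symmetric idempotent of $\End(A)$, so $s=1$. Then $y$ is an isogeny, and by \eqref{eq:y} it exchanges the images of $e$ and $1-e$. Hence $C_1$ has genus $g/2\geq2$.

We have $(T,N,p)=(0,4,3)$ or $(1,6,5)$, so $N-p=1$. By \eqref{eq:alpha}, $\alpha$ is an automorphism of the polarized variety $A_1$ with $\alpha^2-T\alpha+1=0$. It acts on $\Lie A_1$ by the same scalar $\zeta$ as $\theta$ does on $\Lie\Abar$. Thus $\zeta^2+1=0$ in characteristic $3$, or $\zeta^2-\zeta+1=0$ in characteristic $5$. In both cases $\zeta\neq\pm1$, contrary to Lemma~\ref{lem:scalar}.
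\end{proof}

\subsection{Elliptic components}

\begin{lem}\label{lem:adjunction}
If $\Jac(C)$ contains an abelian surface $M$ with $\chi(M)=m$ squarefree, then $g\leq m+1$.
\end{lem}

\begin{proof}
Compose an Abel--Jacobi map with the dual of the inclusion of $M$, to get $f\colon C\to\widehat{M}$. The image $\Gamma=f(C)$ generates $\widehat{M}$, so $\Gamma^2>0$.

Up to sign, $f^*$ is the inclusion
\[
H^1(\widehat{M},\Z)=H_1(M,\Z)\subset H_1(C,\Z)\cong H^1(C,\Z).
\]
So the class $f_*[C]$, viewed as an alternating form on $H_1(M,\Z)$, is the restricted polarization up to sign. Its Pfaffian is $\pm m$, and therefore $(f_*[C])^2=2m$.

If $k$ is the degree of $C\to\Gamma$, adjunction gives $m=k^2(p_a(\Gamma)-1)$. As $m$ is squarefree, $k=1$ and $g\leq p_a(\Gamma)=m+1$.
\end{proof}

\begin{prop}\label{prop:elliptic}
If $\overline{C}$ has a component of genus $1$, then $\Jac(C)$ contains an abelian surface $M$ with $\chi(M)\leq|D|/4p$. If moreover $|D|<16p$, then
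\[
g\leq 1+\frac{|D|}{4p}.
\]
\end{prop}

\begin{proof}
Take $C_1$ to be the component of genus $1$. A symmetric endomorphism of the elliptic curve $A_1$ is an integer, so $s$ acts on $A_1$ as an integer $n$ with $0\leq n\leq|D|/4p$. If $n=0$ then $ye=0$, hence $ey=(ye)^\dagger=0$ and $y=0$ by \eqref{eq:y}. So $n\geq1$.

By \eqref{eq:y}, the elliptic curve $F=y(A_1)$ lies in the complementary factor $(1-e)\Abar$. The identity $(ye)^\dagger(ye)=pne$ gives
\[
\deg(y\colon A_1\to F)\cdot\chi(F)=pn .
\]
This isogeny is inseparable, because $y$ vanishes on $\Lie\Abar$. Hence $\chi(F)$ divides $n$.

From $y=ye+ey$ and $ey=y(1-e)\neq0$, we see that the image of $y$ is $A_1\times F$. This is a polarized product, so $\chi(A_1\times F)=\chi(F)$. Since $y$ is semisimple, $s$ has the same image as $y$. Now put $M=s(A)\subset A$. By Lemma~\ref{lem:lift} ii), its reduction maps isomorphically onto $A_1\times F$. So $M$ is a surface with $\chi(M)=\chi(F)\leq n$.

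If $|D|<16p$ then $\chi(M)\leq3$, and Lemma~\ref{lem:adjunction} applies.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
The discriminants with $|D|\leq27$ are
\[
-3,\ -4,\ -7,\ -8,\ -11,\ -12,\ -15,\ -16,\ -19,\ -20,\ -23,\ -24,\ -27 .
\]
We use Corollary~\ref{cor:genera} throughout.

\emph{The cases $D=-3,-4,-8,-11,-19,-20,-24,-27$.} The prime $2$ is admissible, and every component of positive genus of the reduction at $2$ has genus $1$. Proposition~\ref{prop:elliptic} gives $g\leq1+|D|/8$. This excludes the first six values, and shows that $g=4$ for $D=-24$ and $D=-27$.

For $D=-24$ the prime $3$ is admissible as well. The components of positive genus at $3$ have genus $1$ or $3$, and their genera add up to $4$. So one has genus $1$, and Proposition~\ref{prop:elliptic} gives $g\leq3$, a contradiction.

\emph{The cases $D=-7,-16$.} The prime $3$ is admissible, and the reduction at $3$ is smooth by Proposition~\ref{prop:smooth}. Hence $g\leq3$, a contradiction.

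\emph{The cases $D=-12,-15$.} The primes $3$ and $5$ are admissible. The reduction at $5$ is smooth by Proposition~\ref{prop:smooth}, so $g\in\{4,10\}$. As $g$ is not divisible by $3$, the reduction at $3$ has a component of genus $1$. Proposition~\ref{prop:elliptic} gives $g\leq2$, a contradiction.

\emph{The case $D=-23$.} The primes $5$ and $7$ are admissible, and both reductions are smooth by Proposition~\ref{prop:smooth}. The first gives $g\in\{4,10\}$, and the second excludes both values.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
There are finitely many abelian varieties of dimension $g$ and type $D$ with $|D|<27$. Each has finitely many principal polarizations up to isomorphism \cite{NN}. The indecomposable ones form a finite set $\Sigma\subset\mathcal{A}_g(\overline{\Q})$.

Let $\mathcal{T}$ be the closure of the Jacobian locus in the coarse moduli scheme $\mathcal{A}_g$ over $\Z$. Since $\mathcal{M}_g$ is flat over $\Z$, the generic fibre of $\mathcal{T}$ is the closure of the Jacobian locus in characteristic $0$. By Theorem~\ref{thm:main} it does not meet $\Sigma$. So the closure of $\Sigma$ meets $\mathcal{T}$ above only finitely many primes. Let $S_g$ consist of these primes and the primes up to $23$.

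Suppose that a curve over $\F_q$, of characteristic $p\notin S_g$, has Weil polynomial $(x^2-tx+q)^g$, and put $D=t^2-4q$. Then $p\nmid D$, so $p\nmid t$ and the Jacobian is ordinary. Its Serre--Tate canonical lift carries lifts of the polarization and of the Frobenius endomorphism $\varphi$, which satisfies $\varphi^2-t\varphi+q=0$.

The polynomial $x^2-tx+q$ has one unit root and one nonunit root in $\Z_p$. On the Lie algebra of the lift, $\varphi$ is zero modulo $p$, so it acts as the scalar given by the nonunit root. After an embedding into $\C$, the lift is therefore of type $D$. It is indecomposable because its reduction is. So it is a point of $\Sigma$ whose reduction lies in $\mathcal{T}$, contrary to the choice of $S_g$.

Finally, a curve with $q+1+g\lfloor2\sqrt q\rfloor$ points has Weil polynomial of this form with $t=-\lfloor2\sqrt q\rfloor$, by the equality case of Serre's bound; see \cite{Lauter}.
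\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:main} finds the first discriminant that occurs. It does not classify the larger ones, and it does not answer the boundedness question of Ekedahl and Serre.

\subsection{Higher genus}

For $g\geq5$ we have shown that $|D|\geq28$, and we have no reason to think that this is sharp. What is the smallest discriminant in genus $5$?

\subsection{Maximal orders}

The order in Section~\ref{sec:example} has conductor $3$. We do not know whether a curve of genus at least $4$ can have a Jacobian of type $D$ with $D$ a fundamental discriminant. Nor do we know whether the curve of type $-27$ is unique.

\end{document}
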